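\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{An elementary parabolic surface of class $\cS$ that is cp hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oh's theorem that a Riemann surface of class $\cS$ can be conformally parabolic and circle packing (cp) hyperbolic at the same time. The surface is glued from disks, and each of its two types is found by one application of the Cauchy--Schwarz inequality. We also give a short proof that the cp type is well defined.
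\end{abstract}

\maketitle

\section{Introduction and the statement of results}

Let $h$ be a meromorphic function on an open simply connected Riemann surface $X$. One says that $(X,h)$ is of \emph{class $\cS$} if $h$ is a covering map over the complement of finitely many points of $\overline{\C}$, called the \emph{base points}. As in Oh's paper \cite{Oh}, we always assume that $h$ has no asymptotic values. The uniformization theorem identifies $X$ with either the plane $\C$ or the unit disk $\D$, and $X$ is called \emph{parabolic} in the first case and \emph{hyperbolic} in the second.

Circle packings give a second notion of type. A \emph{disk triangulation} is the 1-skeleton $T$ of a simplicial triangulation of an open disk. By He and Schramm \cite[Corollary 0.5]{HS1}, $T$ is the contacts graph of a packing of closed disks $P_v$ whose \emph{carrier}, the union of the disks and the triangular gaps between them, is either $\C$ or $\D$. Only one of these cases occurs for a given $T$, and $T$ is accordingly called \emph{cp parabolic} or \emph{cp hyperbolic}. A compact subset of the carrier meets only finitely many of the disks.

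Call a triangulation $T_0$ of $\overline{\C}$ \emph{admissible} for $(X,h)$ if every base point is a vertex of $T_0$ and $h^{-1}(T_0)$ is a disk triangulation. The second condition holds, for instance, when $T_0$ is simplicial and no edge joins two base points. Oh defined the \emph{cp type} of $(X,h)$ to be that of $h^{-1}(T_0)$, and justified the definition as follows.

\begin{proposition}[Oh]\label{P:type}
The cp type of $h^{-1}(T_0)$ is the same for all admissible triangulations $T_0$.
\end{proposition}

This is a consequence of the next statement, whose terms are explained in \S\ref{S:pre} and \S\ref{S:prop}.

\begin{proposition}[Oh \cite{Oh}, Wood \cite{Wo}]\label{P:ref}
A semi-bounded refinement of a disk triangulation $G$ is VEL-parabolic exactly when $G$ is.
\end{proposition}

If the local degree of $h$ is bounded, the conformal type and the cp type agree \cite[\S1]{Oh}. The main theorem of \cite{Oh} says that in general they do not, and our purpose is to give a simpler proof of it.

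\begin{theorem}[Oh]\label{T:main}
There is a surface $(X,h)$ of class $\cS$, with base points $-1,1,\infty$ and without asymptotic values, such that $X$ is parabolic and $h^{-1}(T_0)$ is cp hyperbolic for every admissible $T_0$.
\end{theorem}

Oh starts from the trivalent tiling by octagons and replaces its edges by longer and longer chains, which leaves the adjacency of the octagons unchanged. He proves parabolicity by estimating the growth of the extended Speiser graph and applying the criteria of Nash-Williams and Doyle \cite{Do}. He proves cp hyperbolicity from the hyperbolicity of the dual tiling, a refinement lemma, and the theory of vertex extremal length \cite{HS2}.

We keep Oh's idea of stretching the edges of a hyperbolic tiling, but we use the binary tiling and stretch only its radial edges. All faces in one ring are then alike and have a mirror symmetry. Because of this, circular arcs drawn in the separate faces join into closed curves, and the classical length--area method \cite{Ah} applies to them directly. The dual graph visibly contains a binary tree, which rules out a packing of the plane. The whole proof consists of Lemma~\ref{L:tree} and \S\ref{S:thm}, together with standard facts about isotopies. It needs no Speiser graphs, type criteria or vertex extremal length, and it uses neither proposition.

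We prove the two propositions in \S\ref{S:prop} for completeness. Oh's proof of Proposition~\ref{P:ref} passes through circle packings and fat sets. Ours is Wood's argument by shadow paths \cite{Wo}, with one simplification. Where Wood invokes an orientation of bounded outdegree \cite{CE}, we just take the lighter end of each edge.

\section{Vertex Extremal Length, Trees and Isotopies}\label{S:pre}

Our graphs are connected and have finite degrees and no loops. A \emph{ray} is an infinite path with distinct vertices. A function $m\ge0$ on the vertices of an infinite graph is a \emph{parabolic v-metric} if $\sum_v m(v)^2<\infty$ and the sum of $m$ along every ray is infinite. By K\"onig's lemma, the sum of $m$ over every infinite connected set of vertices is then infinite too. A graph that has a parabolic v-metric is \emph{VEL-parabolic}. He and Schramm \cite[Theorem 1.2]{HS2} proved that a disk triangulation is cp parabolic if and only if it is VEL-parabolic.

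We use that theorem only for Proposition~\ref{P:type}. For Theorem~\ref{T:main} the following easy case is enough. We prove it directly, by averaging the usual area estimate for packings over a random ray (for the method of random paths see \cite[Chap.~2]{LP}).

\begin{lemma}\label{L:tree}
If a disk triangulation contains the infinite rooted binary tree with each edge subdivided into $p$ edges, then it is cp hyperbolic.
\end{lemma}

\begin{proof}
Choose a ray from the root by tossing a fair coin at each fork, and let $q(v)$ be the probability that it visits $v$. For each $n\ge1$ there are $p2^n$ vertices with $q(v)=2^{-n}$, so $\sum q(v)^2<\infty$. Fix a finite set $K$ with $\sum_{v\notin K}q(v)^2\le1/16$.

Suppose the packing has carrier $\C$, and translate it so that the disk of the root contains $0$. For $R>0$, let $m(v)$ be the length of the interval $\{|z|:z\in P_v\}\cap[0,R]$. If $m(v)>0$, then $P_v\cap\{|z|\le R\}$ contains a disk of diameter $m(v)$, so comparing areas gives $\sum m(v)^2\le4R^2$. The disks along our ray form an unbounded connected set containing $0$, so the sum of $m$ along the ray is at least $R$. Taking expectations and using the Cauchy--Schwarz inequality,
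\[
 R\le\sum_v q(v)m(v)\le\sum_{v\in K}\diam P_v+\frac14\cdot 2R .
\]
This is false for large $R$.
\end{proof}

We also recall that an isotopy of $\overline{\C}$ which starts at the identity and fixes the base points lifts to an isotopy of $X$. (Lift it over the complement of the base points, and fill in the punctures.) Thus \emph{moving $T_0$ by such an isotopy does not change the graph $h^{-1}(T_0)$}, up to isomorphism.

\section{Proof of Propositions~\ref{P:type} and \ref{P:ref}}\label{S:prop}

Let $G=(V,E)$ and $G'=(V',E')$ be drawn in the plane in a locally finite way. Then $G'$ is a \emph{refinement} of $G$ if each edge of $G$ is a finite union of edges of $G'$, and each closed face of $G$ is a finite union of closed faces of $G'$. The refinement is \emph{semi-bounded} if for some $M$ no edge of $G$ contains more than $M$ vertices of $G'$.

\begin{proof}[Proof of Proposition~\ref{P:ref}]
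Let $m'$ be a parabolic v-metric on $G'$. For $e\in E$, let $\ell(e)$ be the sum of $m'$ over the vertices of $G'$ interior to $e$, and put
\[
 m(v)=m'(v)+\max_{e\ni v}\ell(e),\qquad v\in V.
\]
Since $\sum_e\ell(e)^2\le M\sum_w m'(w)^2$ and each edge has two ends, $m$ is square summable. A ray $[v_0,v_1,\ldots]$ of $G$ traces out a ray of $G'$, so
\[
 \sum_i m(v_i)\ge\sum_i\bigl(m'(v_i)+\ell([v_i,v_{i+1}])\bigr)=\infty .
\]
Hence $G$ is VEL-parabolic.

Conversely, let $m$ be a parabolic v-metric on $G$. For $t>0$ the set $V_t=\{v:m(v)^2>t\}$ is finite, and by Euler's formula it spans at most $3|V_t|$ edges. Integrating over $t$, we get
\begin{equation}\label{E:min}
 \sum_{[u,v]\in E}\min\{m(u),m(v)\}^2\le3\sum_{v\in V}m(v)^2 .
\end{equation}
(A similar inequality for degrees is due to Chiba and Nishizeki \cite{CN}.) Put $s(w)=w$ for $w\in V$. If $w\in V'$ is interior to an edge of $G$, let $s(w)$ be an end of that edge at which $m$ is least. Define $m'(w)=m(s(w))$ in these two cases, and $m'(w)=0$ otherwise. By \eqref{E:min}, $\sum m'(w)^2\le(1+3M)\sum m(v)^2$.

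Take a ray of $G'$, and let $w_0,w_1,\ldots$ be its successive vertices lying on $G$. There are infinitely many, since a ray cannot stay in one face of $G$. The points $w_i$ and $w_{i+1}$ lie on a common triangle of $G$, and $s(w_i)$ and $s(w_{i+1})$ are corners of that triangle, so they are equal or adjacent. As $s$ is finite-to-one, the $s(w_i)$ form an infinite connected set in $G$. Therefore $\sum m'(w_i)=\sum m(s(w_i))=\infty$, and $G'$ is VEL-parabolic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:type}]
Let $T_0$ and $\T_0$ be admissible. After moving each by an isotopy that fixes its vertices, we may assume that their edges are geodesic polygonal arcs. Their union, with the bends and crossings added as vertices, is then a finite graph. Its pull-back is a semi-bounded refinement of both $h^{-1}(T_0)$ and $h^{-1}(\T_0)$. Now apply Proposition~\ref{P:ref} and the theorem of He and Schramm quoted in \S\ref{S:pre}.
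\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:thm}

\subsection*{The surface}
Let $X$ be the plane, for the moment only as an oriented topological surface, and put $k_n=3^{2^n}$. For $n\ge1$, let $C_n$ be the circle of radius $n$ about the origin, divided into $2^n$ edges by the points with polar angles $2\pi j/2^n$. Join each of these points to $C_{n+1}$ by a radial segment, and divide the segment into $(k_n-3)/2$ equal edges.

The resulting graph has a central face $F_0$ with two edges. The ring $A_n$ between $C_n$ and $C_{n+1}$ consists of $2^n$ faces. Each of these has one \emph{inner} edge on $C_n$, two \emph{outer} edges on $C_{n+1}$, and two radial sides, which makes $k_n$ edges in all. We regard both edges of $F_0$ as outer.

We now apply the usual construction of a Belyi function from a map (cf.\ \cite{LZ}). For each closed face $F$, with $k$ edges say, choose an orientation-preserving homeomorphism $z=z_F:F\to\overline{\D}$ that takes the edges at constant speed onto the arcs
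\[
 \{e^{i\theta}:|\theta-2\pi j/k|\le\pi/k\},\qquad j=0,\ldots,k-1 .
\]
If $F\ne F_0$, we let the inner edge correspond to $j=0$. Define
\[
 h=\tfrac12\,(z^k+z^{-k})\quad\text{on }F .
\]
On an edge parametrized at constant speed by $t\in[-\pi,\pi]$, both adjacent faces give $h=\cos t$. So $h:X\to\overline{\C}$ is well defined and continuous.

The radii to the $2k$-th roots of unity cut $F$ into $2k$ triangles. Each is mapped by $h$ homeomorphically onto the closed upper or lower half-plane, preserving orientation, with its corners going to $-1,1,\infty$. Triangles with a common side therefore go to opposite half-planes, and only finitely many triangles meet at any corner. Thus $h$ is a branched covering, ramified only over $-1,1,\infty$. We give $X$ the complex structure that makes $h$ meromorphic. Then $(X,h)$ is of class $\cS$, and $z_F$ is a conformal coordinate inside $F$. There are no asymptotic values, because each component of the preimage of a small disk lies in finitely many triangles.

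\subsection*{The cp type}
Let $T_0$ be admissible. It contains a simple path $\sigma$ from $1$ to $\infty$ that avoids $-1$, since a path through $-1$ can be diverted along the opposite sides of the triangles around $-1$. Any such arc can be moved onto the real interval $[1,\infty]$ by an isotopy of the sphere fixing $-1,1,\infty$ \cite[\S2.2]{FM}. So we may assume that $\sigma=[1,\infty]$. Let $p$ be its number of edges.

In each face, $h^{-1}(\sigma)$ consists of the radii from the center $z=0$ to the midpoints of the edges. Hence the center of each face is joined in $h^{-1}(T_0)$, by paths of $2p$ edges, to the centers of the two faces beyond its outer edges. Every face other than $F_0$ is reached exactly once in this way, through its inner edge. These paths therefore form a subdivided binary tree, and $h^{-1}(T_0)$ is cp hyperbolic by Lemma~\ref{L:tree}.

\subsection*{The conformal type}
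Suppose there is a conformal map $\varphi$ of $X$ onto $\D$, and let $c=\diam\varphi(F_0)>0$. Fix $n\ge1$ and $\pi/k_n<r<1$, and in each face of $A_n$ draw the arc $|z-1|=r$. Its endpoints are $z=e^{\pm i\theta}$, where $2\sin(\theta/2)=r$, so that $\pi/k_n<\theta<\pi/3$. The radial sides of the face correspond to $\pi/k_n\le|\arg z|\le\pi-2\pi/k_n$. The arc thus runs from one radial side to the other. It meets both at the same distance from $C_n$, and this distance is the same for all faces of $A_n$.

Consequently the $2^n$ arcs join into a Jordan curve $\gamma_r$ surrounding $F_0$, and $\varphi(\gamma_r)$ has length at least $c$. In its own coordinate $z$, each arc has length at most $\pi r$. Computing in these coordinates, we obtain from the Cauchy--Schwarz inequality
\[
 c^2\le\Bigl(\int_{\gamma_r}|\varphi'|\,|dz|\Bigr)^2\le2^n\pi r\int_{\gamma_r}|\varphi'|^2\,|dz| .
\]
Divide by $2^n\pi r$ and integrate over $\pi/k_n<r<1$. This gives
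\[
 \frac{c^2}{2^n\pi}\,\log\frac{k_n}{\pi}\le\area\varphi(A_n).
\]
As $n\to\infty$, the left side tends to $(c^2\log3)/\pi>0$. The right side tends to $0$, because the images of the open rings $A_n$ are disjoint subsets of $\D$. This contradiction shows that $X$ is parabolic, and Theorem~\ref{T:main} is proved. \qed

\end{document}
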